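# A short proof of Shcherbakov's theorem on the Beltrami equation with parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shcherbakov's theorem states that the universal coverings of the leaves of a generic holomorphic foliation with hyperbolic leaves can be mapped conformally onto bounded plane domains, with any prescribed finite smoothness across the leaves and with power estimates at the boundary. It rests on a theorem about Beltrami equations whose coefficient has unbounded parameter derivatives. We prove both theorems by one linear recursion of Taylor polynomials, controlled by the Schwarz lemma. The proof also gives a single $C^\infty$ map that satisfies the estimates of all orders at once.

## 1. Results

Let $D_r=\{|z|<r\}$, $D=D_1$ and $\delta=\delta(z)=1-|z|$. Let $B\subset\mathbb C^n$ be open. For a function $u(z,t)$ on $D\times B$ we write $u_t=u(\cdot,t)$. Compositions and inverses are taken in $z$, with $t$ fixed. The symbol $\partial^\gamma$ denotes a partial derivative in the real coordinates of $(z,t)$, and $\nabla_z^m$ denotes the derivatives of order $m$ in $z,\bar z$ alone.

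Fix $0\le d<1$ and put $K=(1+d)/(1-d)$. For measurable $\nu$ on $D$ with $|\nu|\le d$, the *normal solution* $W^\nu$ is the quasiconformal homeomorphism of $\overline D$ that fixes $0$ and $1$ and solves $W_{\bar z}=\nu W_z$.

The order of differentiation $m$ is always finite. Constants $C,N$ may change from line to line. They may depend on $m,d,n$, on the number $\varepsilon$ below, and on the constants in the hypotheses. They never depend on $z$, $t$ or the index $k$.

**Theorem A.** *Let $1\le p\le\infty$ and $0<\varepsilon\le\frac12$. Let $\mu\in C^p(D\times B)$ satisfy $|\mu|\le d$ and, for every $m\le p$,*
$$|\partial^\gamma\mu|\le C\delta^{-N}\qquad(|\gamma|\le m).\tag{H1}$$
*Then the equation $f_{\bar z}=\mu f_z$ has a solution $f\in C^p(D\times B)$ with the following properties.*

*(a) We have $f_t=h_t\circ W^{\mu_t}$, where $h_t$ is holomorphic on $D$ and $|h_t'-1|\le\varepsilon$. Each $f_t$ extends to a homeomorphism of $\overline D$ onto a closed Jordan domain in $D_2$. The map $t\mapsto f_t$ is continuous in the supremum norm.*

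*(b) For every $m\le p$ we have $|\partial^\gamma f|\le C\delta^{-N}$ when $|\gamma|\le m$.*

*(c) Suppose in addition that*
$$|\nabla_z^m\mu|\le C\delta^{-m}\qquad(m\le p).\tag{H2}$$
*Then*
$$C^{-1}\delta^{K-1}\le|f_z|\le C\delta^{-(1-1/K)},\qquad|\nabla_z^mf|\le C\,|f_z|\,\delta^{1-m}\quad(1\le m\le p).$$

Since $|f_{\bar z}|\le|f_z|$, this contains Theorem 2 of [Sh18].

Now let $\mathcal F$ be a holomorphic foliation by curves of a compact complex manifold of dimension $n+1$, with negative tangent bundle $T_{\mathcal F}$. Suppose that the singular set is finite, and that near each singular point the defining vector field is analytically linearizable with diagonalizable linear part. Let $\mathcal M$ be the manifold of universal coverings of the leaves through a simply connected transversal $B$, with coordinates $t_1,\dots,t_n$ on $B$.

The main theorem of [Sh18] is stated in coordinates supplied by the following earlier result. We take it as given, exactly as [Sh18] does.

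**Coordinates on $\mathcal M$** ([Sh15], quoted as Theorem ACS in [Sh18]). *One can identify $\mathcal M$ fibrewise with $D\times B$ so that the $(1,0)$-forms are spanned by*
$$dt_1,\dots,dt_n,\qquad\omega=dz+\mu\,d\bar z+\sum_jc_j\,d\bar t_j.$$
*Here $\mu$ and the $c_j$ are $C^\infty$, and $|\mu|\le d$ for some $d<1$. In every order, $\mu$ satisfies (H1) and (H2), and each $c_j$ satisfies (H1).*

**Theorem B.** *In these coordinates there is a $C^\infty$ diffeomorphism $\Phi(z,t)=(f(z,t),t)$ of $\mathcal M$ onto a domain $\Omega\subset\mathbb C\times B$ that is holomorphic on the fibres. The function $f$ satisfies (a), (b) and (c) in every order. In particular, the fibres $\Omega_t$ are bounded Jordan domains whose boundaries vary continuously with $t$.*

*In the coordinates $(\zeta,t)$ of $\Omega$, the complex structure of $\mathcal M$ is given by the forms $dt_j$ and $d\zeta+\sum_j\tilde c_j\,d\bar t_j$. For every $m$,*
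$$|\partial^\gamma\tilde c_j(\zeta,t)|\le C\operatorname{dist}(\zeta,\partial\Omega_t)^{-N}\qquad(|\gamma|\le m).$$

This contains both formulations of Theorem 1 of [Sh18]. Section 6 records the conventions used in the comparison.

### Previous work

Ahlfors and Bers [AB] showed that normalized solutions depend smoothly on a parameter when the coefficient does so in the norm of $L^\infty$. This does not apply here, because the $t$-derivatives of $\mu$ are unbounded. For foliations, the leafwise Poincaré metric is known, under suitable hypotheses, to be continuous [V] and Hölder continuous [DNS]. Simultaneous uniformization that is holomorphic in $t$ fails in general [G].

Forstnerič [F] proved Runge theorems on families of open Riemann surfaces and constructed smooth families of holomorphic immersions into $\mathbb C$. Those statements do not provide injectivity, boundedness or estimates at the boundary.

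The best previous result on the present problem is that of Shcherbakov [Sh18], and I know of no other proof of it. It gives one map for each finite $p$, with an unspecified exponent $\alpha<1$ in the bound $|f_z|\le C\delta^{-\alpha}$. The argument consists of five lemmas and more than forty propositions. It uses derivative estimates for normal solutions, smoothing in $t$, quasiconformal extension, and weighted estimates for modified Cauchy and Beurling transforms on variable domains.

### What is new

The main contribution is the proof. It needs two short lemmas and one recursion, uses no result proved in [Sh18], and requires no new estimate for a singular integral. It also strengthens the conclusions:

- One $C^\infty$ map works for all orders.
- The exponent $\alpha=1-1/K$ is explicit.
- Conclusions (a) and (b) do not need (H2).
- The map $f_t$ depends only on $\mu_t$, $d$ and $\varepsilon$. It differs from the normal solution by a conformal map arbitrarily $C^1$-close to the identity.

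The idea is as follows. Cut $\mu$ off at distance $k^{-8K}$ from the circle, and let $W_k$ be the resulting normal solution. Choose polynomials $P_k$ so that consecutive maps $P_k\circ W_k$ agree to order $k$ at the origin. The cut-off is so close to the circle that the $P_k$ stay near the identity. All derivatives grow at most polynomially in $k$, while the Schwarz lemma makes consecutive differences exponentially small inside the disc.

Correcting an exhaustion by Taylor polynomials is the classical device of Mittag-Leffler and Runge. Lemma 2 uses two other known devices. Treating a localized translation as a parameter is the "parameter trick" of parabolic regularity theory [An, EPS]. Applying Harnack's inequality in a holomorphic parameter is familiar from quasiconformal distortion theory [AIM].

## 2. Classical facts

Besides elementary function theory, including Koebe's growth theorem, we use three textbook facts. See [A, Chapters III and V], [AB] and [IT, Chapter 4].

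**(F1) The measurable Riemann mapping theorem.** For $\lambda$ in the open unit ball of $L^\infty(\mathbb C)$ there is a unique quasiconformal homeomorphism $w^\lambda$ of $\mathbb C$ with Beltrami coefficient $\lambda$ that fixes $0$ and $1$. For each $z$, the function $\lambda\mapsto w^\lambda(z)$ is holomorphic. For each $d'<1$, the maps $w^\lambda$ with $\|\lambda\|_\infty\le d'$ form a compact family under locally uniform convergence. Two quasiconformal maps with the same coefficient on a domain differ there by post-composition with a conformal map.

**(F2) The variational formula.** Let $\lambda_s=\lambda_0+s\dot\lambda$ be a segment in that ball, and write $w=w^{\lambda_s}$. Then
$$\frac{d}{ds}w^{\lambda_s}(z)=-\frac1\pi\int_{\mathbb C}\dot\lambda(\xi)\,w_\xi(\xi)^2\,G\big(w(\xi),w(z)\big)\,dA(\xi),$$
where
$$G(u,\zeta)=\frac1{u-\zeta}-\frac{\zeta}{u-1}+\frac{\zeta-1}{u}.$$

**(F3) Reflection and Mori's theorem.** Given $\nu$ on $D$ with $|\nu|\le d$, extend it to $\mathbb C$ by $\nu^*(z)=\overline{\nu(1/\bar z)}\,z^2/\bar z^2$ for $|z|>1$. Then $w^{\nu^*}$ commutes with $z\mapsto1/\bar z$, and its restriction to $\overline D$ is $W=W^\nu$. For $z,z'\in\overline D$,
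$$\big(|z-z'|/16\big)^K\le|W(z)-W(z')|\le16\,|z-z'|^{1/K}.\tag{1}$$
Since $W$ preserves the unit circle, it follows that
$$\big(\delta(z)/16\big)^K\le\delta(W(z))\le16\,\delta(z)^{1/K}.\tag{2}$$

## 3. Two lemmas

The first lemma says that changing the coefficient near the circle changes the normal solution very little.

**Lemma 1.** *Let $|\nu_0|,|\nu_1|\le d$, and suppose that $\nu_0=\nu_1$ on $D_{1-\eta}$, where $0<\eta<1$. Then*
$$\sup_{\overline D}|W^{\nu_0}-W^{\nu_1}|\le C_0\,\eta^{1/(2K)},$$
*where $C_0$ depends only on $d$.*

*Proof.* Put $\kappa=16\eta^{1/K}$. We may assume $\kappa\le\frac12$, since the left side is at most $2$.

Apply (F2) to the segment from $\nu_0^*$ to $\nu_1^*$, which consists of reflected coefficients of norm at most $d$. Here $|\dot\lambda|\le2$, and $\dot\lambda$ vanishes outside the annulus $1-\eta\le|\xi|\le(1-\eta)^{-1}$. By (2) and symmetry, $w$ maps this annulus into
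$$E=\{1-\kappa\le|u|\le(1-\kappa)^{-1}\},$$
whose area is at most $C\kappa$. The Jacobian of $w$ is at least $(1-d^2)|w_\xi|^2$. Changing variables gives, for $z\in\overline D$,
$$\Big|\frac{d}{ds}w^{\lambda_s}(z)\Big|\le C\sup_{a\in\mathbb C}\int_E\frac{dA(u)}{|u-a|}\le C\sqrt{\operatorname{area}E}\le C\sqrt\kappa.$$
The middle inequality holds because, among sets of given area, a disc centred at $a$ maximizes the integral. Now integrate in $s$. ∎

The second lemma gives polynomial bounds when the coefficient vanishes near the circle. Write
$$\|u\|_m=\max_{|\gamma|\le m}\ \sup_{D\times B}|\partial^\gamma u|.$$

**Lemma 2.** *Let $\nu\in C^p(D\times B)$ satisfy $|\nu|\le d$ and vanish for $|z|\ge r$, for some $r<1$. Then $W(z,t)=W^{\nu_t}(z)$ and its inverse $W^{-1}$ are $C^p$ on $D\times B$. For $1\le m\le p$,*
$$\|W\|_m+\|W^{-1}\|_m\le C\,(1+\|\nu\|_m)^N,$$
*where $C,N$ depend only on $d,m,n$.*

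*Proof.* Put $M=1+\|\nu\|_m$ and $s_0=1+1/K=2/(1+d)$. Fix a complex number $s$ with $|s|<s_0$, and let $\lambda_t=s\nu_t^*$. Then $|\lambda|\le d':=s_0d<1$. The function $\lambda$ is $C^p$ on $\mathbb C\times B$, and its derivatives of order at most $m$ are bounded by $CM$.

*Upper bounds.* We first move the normalization away from $\overline D$. For $\Lambda$ in the unit ball of $L^\infty(\mathbb C)$, put
$$v^\Lambda=\frac{w^\Lambda-w^\Lambda(2)}{w^\Lambda(3)-w^\Lambda(2)}.$$
By (F1), the functions $\Lambda\mapsto v^\Lambda(z)$, for $z\in\overline D$, are holomorphic and uniformly bounded on $\|\Lambda\|_\infty\le(1+d')/2$. By Cauchy's estimates, their Fréchet derivatives of order at most $m$ are bounded by $C$ on $\|\Lambda\|_\infty\le d'$.

Fix $\theta\in C_c^\infty(D_2)$ with $0\le\theta\le1$ and $\theta=1$ on $\overline D$. For small $a\in\mathbb C$, the map $\sigma(z)=z+a\theta(z)$ is a diffeomorphism of $\mathbb C$ that fixes $2$ and $3$. The Beltrami coefficient of $v^{\lambda_t}\circ\sigma$ is
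$$\Lambda(a,t)=\frac{\sigma_{\bar z}+(\lambda_t\circ\sigma)\,\overline{\sigma_z}}{\sigma_z+(\lambda_t\circ\sigma)\,\overline{\sigma_{\bar z}}}.$$
By uniqueness,
$$v^{\lambda_t}(z+a)=v^{\Lambda(a,t)}(z)\qquad(z\in\overline D).\tag{3}$$

The map $(a,t)\mapsto\Lambda(a,t)\in L^\infty(\mathbb C)$ is $C^p$. On $\overline{D_2}$ this follows from uniform continuity of the derivatives on compact sets. Outside $D_2$ we have $\Lambda(a,t)=s\nu_t^*$, which involves only the values of $\nu_t$ on the compact set $\overline{D_{1/2}}$, so the same reasoning applies.

At $a=0$ we have $\Lambda=\lambda_t$, and the denominator equals $1$. Hence the derivatives of $\Lambda$ of order at most $m$ at $a=0$ are bounded by $CM^N$. By (3) and the chain rule, $v^{\lambda_t}(z)$ is jointly $C^p$ near $\overline D\times B$, and its derivatives of order at most $m$ are bounded by $CM^N$ on $\overline D\times B$. The same is true of
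$$w^{\lambda_t}=\frac{v^{\lambda_t}-v^{\lambda_t}(0)}{v^{\lambda_t}(1)-v^{\lambda_t}(0)},$$
since this denominator is bounded away from zero by (F1). Taking $s=1$ proves the assertions about $W$.

*The inverse.* The bounds just proved are uniform in $s$. So all the maps $w^{s\nu_t^*}$ with $|s|<s_0$ are Lipschitz on $D$ with a common constant $A\le CM^N$. Fix $t$ and distinct $z,z'\in D$, and put
$$Q(s)=\frac{w^{s\nu_t^*}(z)-w^{s\nu_t^*}(z')}{z-z'}.$$
This function is holomorphic and has no zeros in $|s|<s_0$. Also $|Q|\le A$ and $Q(0)=1$. Harnack's inequality for the nonnegative harmonic function $\log(A/|Q|)$ gives
$$\log\frac{A}{|Q(1)|}\le\frac{s_0+1}{s_0-1}\log A=(2K+1)\log A.$$
Thus $|Q(1)|\ge A^{-2K}$. The real differential $D_zW$ is therefore invertible, with inverse of norm at most $A^{2K}$.

By the inverse function theorem, $W^{-1}$ is $C^p$. Its derivatives of orders $1,\dots,m$ are universal polynomials in the entries of $(D_zW)^{-1}$ and the derivatives of $W$ of order at most $m$. So they are bounded by $CM^N$. ∎

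## 4. Proof of Theorem A

Call a sequence $u_k\in C^p(D\times B)$ *moderate* if, for every $m\le p$, there are $C,N$ such that $\|u_k\|_m\le Ck^N$ for all $k$. By the chain rule, compositions of moderate sequences are moderate.

### Step 1. Cutting off

Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. For $k\ge2$ define
$$\mu_k=\chi(k^{8K}\delta)\,\mu,\qquad W_k(\cdot,t)=W^{\mu_k(\cdot,t)},\qquad\varphi_k=W_k\circ W_{k+1}^{-1}.$$
By (H1), the sequence $\mu_k$ is moderate. By Lemma 2, so are $W_k$, $W_k^{-1}$ and $\varphi_k$. For each $t$, the map $\varphi_k$ sends $D$ to $D$ and fixes $0$.

The coefficients $\mu_k$, $\mu_{k+1}$ and $\mu$ agree where $\delta>k^{-8K}$. Lemma 1 therefore gives
$$|W_k(z,t)-W^{\mu_t}(z)|\le C_0k^{-4},\qquad|\varphi_k(\zeta,t)-\zeta|\le C_0k^{-4}.\tag{4}$$
By (F1) and (2), $\varphi_k$ is holomorphic in $\zeta$ on the disc $\delta(\zeta)>16k^{-8}$. This disc contains the closed disc of radius
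$$r_k=1-1/k.$$
We shall use that $r_k^{-k}\le4$.

### Step 2. The recursion

Let $\mathcal P_k$ be the space of polynomials of degree at most $k$ that vanish at $0$, with the norm $|P|_*=\max_{\overline D}|P'|$. If $P=\sum a_j\zeta^j$, then
$$\max_j|a_j|\le|P|_*\le k^2\max_j|a_j|.\tag{5}$$
Let $T_k$ denote the Taylor polynomial of degree $k$ at $0$. Define a linear operator
$$L_k(t):\mathcal P_k\to\mathcal P_k\subset\mathcal P_{k+1},\qquad L_kP=T_k(P\circ\varphi_k).$$

For $P\in\mathcal P_k$ we have $L_kP-P=T_k(P\circ\varphi_k-P)$. By (4), $|P\circ\varphi_k-P|\le C_0k^{-4}|P|_*$ on $D$. Cauchy's estimate on $|\zeta|=r_k$ shows that each coefficient of $L_kP-P$ has modulus at most $4C_0k^{-4}|P|_*$. By (5),
$$|L_kP-P|_*\le e_k|P|_*,\qquad e_k=4C_0k^{-2}.\tag{6}$$
Choose $k_0\ge2$, depending only on $d$ and $\varepsilon$, such that
$$\prod_{k\ge k_0}(1+e_k)\le1+\varepsilon.\tag{7}$$
For $k\ge k_0$ define
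$$\boxed{\,P_{k_0}(\zeta)=\zeta,\qquad P_{k+1}=L_kP_k,\qquad f_k=P_k\circ W_k.\,}$$

By (6) and (7),
$$\sum_{k\ge k_0}|P_{k+1}-P_k|_*\le\sum_{k\ge k_0}e_k\prod_{k_0\le j<k}(1+e_j)\le\varepsilon.$$
So $P_k(\cdot,t)$ converges in $C^1(\overline D)$, uniformly in $t$, to a function $h_t$. It is holomorphic in $D$, with $h_t(0)=0$ and $|h_t'-1|\le\varepsilon$. By (4), $f_k$ converges uniformly on $\overline D\times B$ to
$$f(z,t)=h_t\big(W^{\mu_t}(z)\big).$$

Since $D$ is convex and $\varepsilon\le\frac12$, the map $h_t$ changes distances by a factor between $\frac12$ and $\frac32$. Together with (1), this gives
$$\tfrac12\big(|z-z'|/16\big)^K\le|f(z,t)-f(z',t)|\le24\,|z-z'|^{1/K}\qquad(z,z'\in\overline D).\tag{8}$$
Thus $f(\cdot,t)$ is a homeomorphism of $\overline D$ onto a closed Jordan domain in $D_2$, and it solves the Beltrami equation.

### Step 3. The polynomials are moderate

In the basis $\zeta,\dots,\zeta^k$, the matrix entries of $L_k(t)$ are
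$$\frac1{2\pi i}\oint_{|\zeta|=r_k}\varphi_k(\zeta,t)^j\,\zeta^{-l-1}\,d\zeta\qquad(1\le j,l\le k).$$
We have $|\varphi_k|\le1$, $j\le k$ and $r_k^{-l}\le4$, and $\varphi_k$ is moderate. So these entries are $C^p$ in $t$, and their derivatives of order at most $m$ are bounded by $Ck^N$. By (5), the derivatives of $L_k$ satisfy a bound of the same form in operator norm.

Differentiate $P_k=L_{k-1}\cdots L_{k_0}\zeta$ at most $m$ times in $t$. The Leibniz rule gives at most $k^m$ terms. In each term at most $m$ factors are differentiated, and each of these has norm at most $Ck^N$. By (6) and (7), the norms of all the other factors have product at most $1+\varepsilon$. Hence
$$|\partial_t^\beta P_k|_*\le Ck^N\qquad(|\beta|\le m).$$
Since $P_k$ has degree at most $k$, it follows from (5) that $P_k(\zeta,t)$ is moderate. So is $f_k$.

In particular, each map $t\mapsto f_k(\cdot,t)$ is locally Lipschitz in the supremum norm. The uniform limit $t\mapsto f(\cdot,t)$ is therefore continuous. This completes the proof of (a).

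### Step 4. The Schwarz lemma

Put $R_k=P_k\circ\varphi_k-P_{k+1}$. This sequence is moderate, and
$$f_k-f_{k+1}=R_k\circ W_{k+1}.\tag{9}$$
For every $t$, the function $R_k(\cdot,t)$ is holomorphic near $\overline{D_{r_k}}$. By the definition of $P_{k+1}$, it vanishes at $0$ to order greater than $k$.

Let $|\gamma|\le m\le p$ and $k\ge k_1:=\max(k_0,m)$. Differentiating Cauchy's formula shows that $\partial^\gamma R_k(\cdot,t)$ is holomorphic in $D_{r_k}$ and vanishes at $0$ to order at least $k-m$. Hence
$$|\partial^\gamma R_k(\zeta,t)|\le\|R_k\|_m\big(|\zeta|/r_k\big)^{k-m}\le Ck^N|\zeta|^{k-m}\qquad(\zeta\in D).\tag{10}$$
The first inequality is the Schwarz lemma when $|\zeta|<r_k$, and it is trivial when $|\zeta|\ge r_k$.

Put $\tau=(\delta(z)/16)^K\le\frac1{16}$. By (2), $|W_{k+1}(z,t)|\le1-\tau$. Apply the chain rule to (9). Each term is one derivative of $R_k$, evaluated at $(W_{k+1}(z,t),t)$, times a product of derivatives of the moderate sequence $W_{k+1}$. So (10) gives
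$$|\partial^\gamma(f_k-f_{k+1})(z,t)|\le Ck^N(1-\tau)^k.$$
The series $f=f_{k_1}+\sum_{k\ge k_1}(f_{k+1}-f_k)$ therefore converges locally uniformly, together with its derivatives of order at most $m$. Thus $f\in C^m(D\times B)$, and
$$|\partial^\gamma f|\le C+C\sum_{k\ge1}k^N(1-\tau)^k\le C\tau^{-N-1}\le C\delta^{-K(N+1)}.$$
The function $f$ does not depend on $m$. Hence $f\in C^p$ and (b) holds, including when $p=\infty$.

### Step 5. Estimates along a fibre

Assume (H2). Fix $t$ and $z_0\in D$, and put $\rho=\delta(z_0)/2$. With $\theta$ as in Lemma 2, let
$$\nu(\xi)=\theta(3\xi)\,\mu(z_0+\rho\xi,t)\quad(\xi\in D),\qquad V=W^\nu.$$
Since $\delta(z_0+\rho\xi)\ge\rho$, hypothesis (H2) gives $\|\nu\|_m\le C$. By Lemma 2, $\|V\|_m+\|V^{-1}\|_m\le C$. So $V$ is uniformly bi-Lipschitz. As $|V_{\bar\xi}|\le|V_\xi|$, we get $|V_\xi(0)|\asymp1$. Here $\asymp$ means comparability with constants independent of $z_0$ and $t$.

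By (F1),
$$f(z_0+\rho\xi,t)-f(z_0,t)=g(V(\xi))\qquad(|\xi|<\tfrac13),\tag{11}$$
where $g$ is conformal on $V(D_{1/3})$ and $g(0)=0$. This domain contains a disc $D_{2b}$ with $b>0$ independent of $z_0$ and $t$.

Koebe's growth theorem gives $|g|\asymp|g'(0)|$ on $\partial D_b$. Cauchy's estimates then give $|g^{(j)}(0)|\le C|g'(0)|$ for $j\le m$. Differentiating (11) at $\xi=0$, we obtain
$$\rho\,|f_z(z_0,t)|\asymp|g'(0)|,\qquad\rho^m|\nabla_z^mf(z_0,t)|\le C|g'(0)|.$$
This proves the second estimate in (c).

For the first estimate, take $\xi=V^{-1}(b)$, so that $|\xi|\asymp1$. Then
$$\rho\,|f_z(z_0,t)|\asymp|g(b)|=|f(z_0+\rho\xi,t)-f(z_0,t)|.$$
By (8), the right side lies between $C^{-1}\rho^K$ and $C\rho^{1/K}$. Theorem A is proved. ∎

## 5. Proof of Theorem B

Apply Theorem A with $p=\infty$ to the coefficient $\mu$ in $\omega$. The Beltrami equation says precisely that $f$ is holomorphic on the fibres. The map $\Phi(z,t)=(f(z,t),t)$ is injective by (a). By (c),
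$$\|(D_zf)^{-1}\|=\frac1{(1-|\mu|)\,|f_z|}\le C\delta^{1-K}.\tag{12}$$
So $\Phi$ is a $C^\infty$ diffeomorphism onto a domain $\Omega$. By (a), the boundaries $\partial\Omega_t=f_t(\partial D)$ vary continuously.

With $\zeta=f(z,t)$ we have
$$d\zeta+\sum_j\Big(f_zc_j-\frac{\partial f}{\partial\bar t_j}\Big)d\bar t_j=f_z\,\omega+\sum_j\frac{\partial f}{\partial t_j}\,dt_j.$$
Since $f_z\ne0$, this form and the $dt_j$ span the $(1,0)$-forms. Thus
$$\tilde c_j=\Big(f_zc_j-\frac{\partial f}{\partial\bar t_j}\Big)\circ\Phi^{-1}.$$
By (b), (12), the bounds on $c_j$ and the chain rule, each derivative of $\tilde c_j$ at $\Phi(z,t)$ is bounded by $C\delta(z)^{-N}$. Finally, (8) gives $\operatorname{dist}(\zeta,\partial\Omega_t)\le24\,\delta(z)^{1/K}$, so that
$$\delta(z)^{-1}\le C\operatorname{dist}(\zeta,\partial\Omega_t)^{-K}.$$
This proves the estimate for $\tilde c_j$. ∎

## 6. Comparison with the statements in [Sh18]

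**Correspondence.** Theorem 1 of [Sh18] writes $(w,z)$ for our $(z,t)$. Its estimates (0.3) and (0.4) follow from (c), and (0.5) is (b). The same holds for (1.6)–(1.8) in its Theorem 2. Continuity in the base point in the $C^0$ norm is part of (a). If functions on all of $\mathbb C$ are wanted, extend $f_t$ by $f_t(z/|z|)\max(0,2-|z|)$ for $|z|>1$. In the second formulation of Theorem 1, the bound is printed with $[1-\operatorname{dist}]^{-N}$. We read this as a misprint for $\operatorname{dist}^{-N}$, the form used in Theorem 2′ of that paper.

**Ranges of the indices.** The ratio estimate in (c) is meant for $m\ge1$, since for $m=0$ it would force $f$ to vanish on the circle. Theorem 2 of [Sh18] asserts bounds on first derivatives, and this requires $p\ge1$. Indeed, $z(4-\log|z|^2)$ has a continuous Beltrami coefficient on $D$, but no injective solution for that coefficient is Lipschitz at $0$. Theorem B covers every $p\ge0$ in the foliation theorem.

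**Normal solutions need not be Lipschitz.** Lemma 1 of the arXiv text [Sh18] asserts that, under (H2), the normal solution has $|W_z|$ bounded above and below. This fails as stated. Let $d>0$, $q(z)=(1-z)/(1+z)$ and $S(u)=u|u|^{1/K-1}$. Then $W=q\circ S\circ q$ is the normal solution for
$$\mu(z)=-d\,\frac{1-z^2}{1-\bar z^2},$$
which satisfies (H2). However, $1-W(x)\asymp(1-x)^{1/K}$ as $x\uparrow1$. Our proof needs only Mori's Hölder estimate for $W^{\mu_t}$, so it establishes the main theorems of [Sh18] independently of that lemma.
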